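\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[On the concentration of the abundancy index]{On the concentration of the abundancy index near rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, apart from an explicit family, at most $x\epsilon^{1/2-o(1)}$ integers $n\le x$ have $\sigma(n)/n$ within $\epsilon$ of a given rational number. We deduce an asymptotic formula for the number of $n\le x$ with $|\sigma(n)-2n|<n^c$, for every $c\in(0,1)$, and we show that the proportion of aliquot reversals lies between two negative powers of $\log\log x$. We also improve the error term in the count of abundant numbers, and we reduce a conjecture of Pollack, Pomerance and Thompson on the equation $\sigma(n)=kn+a$ to the case $k=1$.
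\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \textit{abundancy index} of a positive integer $n$ is the ratio $h(n)=\sigma(n)/n$, where $\sigma(n)$ is the sum of the divisors of $n$. We call $n$ \textit{deficient}, \textit{perfect} or \textit{abundant} according to whether $h(n)$ is less than, equal to or greater than $2$. Davenport \cite{dav} proved that the limit
\[
D(\alpha)=\lim_{x\to\infty}\frac1x\#\{n\le x:h(n)\ge\alpha\}
\]
exists and depends continuously on $\alpha$. Thus the additive function $\log h$ has a continuous limiting distribution. This distribution is far from smooth. Erd\H os showed that it is singular \cite{erd39}, and he determined its concentration \cite{erd74}:
\[
\sup_\alpha\{D(\alpha)-D(\alpha+\epsilon)\}\asymp\frac1{\log(1/\epsilon)}\qquad(0<\epsilon\le1/2).
\]

The lower bound has a simple source: if $h(m)=\alpha$ and $e$ has only large prime factors, then $h(me)$ is usually just above $\alpha$. To set such integers aside, we say that $n$ is \textit{$\alpha$-generic} if $h(d)\neq\alpha$ for every unitary divisor $d$ of $n$, including $1$ and $n$. In particular, $n$ is $\alpha$-generic whenever $h(n)<\alpha$.

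Several classical questions depend on how many $2$-generic integers have index within $\epsilon$ of $2$. The estimates used for this purpose so far save a factor of the shape $\exp\{C\sqrt{\log(1/\epsilon)\log\log(1/\epsilon)}\}$, which is less than any power of $1/\epsilon$; see \cite{toul,pp}. We recall four such questions. As usual, $s(n)=\sigma(n)-n$, and $\log_j$ is the $j$-th iterate of the logarithm.

The first concerns the equation
\begin{equation}\label{equation}
\sigma(n)=kn+a.
\end{equation}
A solution is \textit{regular} if $n=pm$ with $p$ prime, $p\nmid m$ and $\sigma(m)=km=a$. Otherwise it is \textit{sporadic}. Anavi, Pollack and Pomerance \cite{app} showed that there are at most $x^{1/2+o(1)}$ sporadic solutions $n\le x$ when $|a|\le x^{1/4}$. For unrestricted $a$, the following is known.

\begin{theorem}[Pollack, Pomerance, Thompson \cite{ppt}]\label{ppt thm}
Fix $k\ge1$. Then \eqref{equation} has at most $x^{3/5+o(1)}$ sporadic solutions $n\le x$ as $x\to\infty$, uniformly in $a$.
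\end{theorem}

\begin{conj}[Pollack, Pomerance, Thompson \cite{ppt}]\label{ppt conj}
Equation \eqref{equation} has at most $x^{1/2+o(1)}$ sporadic solutions $n\le x$, uniformly for $k\ge1$ and $|a|\le x$.
\end{conj}

The second question is to count the \textit{within-perfect numbers} studied by Kwan and Miller \cite{km}, that is, to estimate
\[
W_{\alpha,c}(x)=\#\{n\le x:|\sigma(n)-\alpha n|<n^c\}\qquad(0<c<1).
\]
For an integer $\alpha$, one may treat each value of $\sigma(n)-\alpha n$ separately. Theorem \ref{ppt thm} then suffices when $c<2/5$, but even Conjecture \ref{ppt conj} would only extend this range to $c<1/2$.

The third question is the rate of convergence in Davenport's theorem. Kobayashi and Pollack \cite{kp} proved that the number of abundant $n\le x$ is
\begin{equation}\label{kp bound}
D(2)x+O\big(x\exp\{-(\log x)^{1/3}\}\big).
\end{equation}

The fourth comes from the iteration of $s$. An integer $n>1$ is an \textit{aliquot reversal} if exactly one of $n$ and $s(n)$ is deficient. Let $\R(x)$ be the number of reversals up to $x$. The known upper and lower bounds have different shapes.

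\begin{theorem}[Pollack, Pomerance \cite{pp}]\label{pp thm}
There is a constant $C>0$ such that, as $x\to\infty$,
\[
\frac{x}{(\log_2x)^{1+o(1)}}\le\R(x)\le\frac{x}{\exp\{C\sqrt{\log_3x\log_4x}\}}.
\]
\end{theorem}

Our main result is that generic integers obey a power-saving concentration estimate.

\begin{theorem}\label{main thm}
Let $\alpha>1$ be rational and let $\eta>0$. For $x\ge1$ and $0<\epsilon\le1$ we have
\[
\#\{n\le x: n\text{ is $\alpha$-generic},\ |h(n)-\alpha|\le\epsilon\}\ll_{\alpha,\eta}x\epsilon^{1/2-\eta}.
\]
In particular, $D(\alpha-\epsilon)-D(\alpha)\ll_{\alpha,\eta}\epsilon^{1/2-\eta}$.
\end{theorem}

This settles the second question in the whole range of $c$. Let $\varpi$ denote Buchstab's function, the continuous function with $u\varpi(u)=1$ for $1\le u\le2$ and $(u\varpi(u))'=\varpi(u-1)$ for $u>2$.

\begin{theorem}\label{within}
Let $\alpha>1$ be rational, $0<c<1$ and $u=1/(1-c)$. If $\alpha$ is a value of $h$, then
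\[
W_{\alpha,c}(x)\sim u\varpi(u)\bigg(\sum_{h(m)=\alpha}\frac1m\bigg)\frac{x}{\log x}\qquad(x\to\infty).
\]
Otherwise, $W_{\alpha,c}(x)\le x^{(1+c)/2+o(1)}$.
\end{theorem}

Next, the lower bound in Theorem \ref{pp thm} is the one with the correct shape. Recall that $n$ is \textit{sociable of order $k$} if it is a periodic point of $s$ with least period $k$.

\begin{theorem}\label{reversal}
We have $\R(x)\le x/(\log_2x)^{1/2+o(1)}$ as $x\to\infty$. For each fixed $k\ge2$, the same bound holds for the number of sociable $n\le x$ of order $k$.
\end{theorem}

For even $k\ge4$, this improves the bound of Kobayashi, Pollack and Pomerance \cite{kpp}, which has the same shape as the upper bound in Theorem \ref{pp thm}. Stronger estimates are known for $k=2$ \cite{pom} and for odd $k$ \cite{pol}.

We also improve \eqref{kp bound}. The new error term has the same size as Avidon's upper bound \cite{avidon} for the number of primitive abundant numbers.

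\begin{theorem}\label{error}
Let $\alpha>1$ be rational and let $\eta>0$. For $x\ge3$ we have
\[
\#\{n\le x:h(n)\ge\alpha\}=D(\alpha)x+O_{\alpha,\eta}\Big(x\exp\big\{-(1-\eta)\sqrt{\log x\log_2x}\big\}\Big).
\]
\end{theorem}

Finally, the bound in Conjecture \ref{ppt conj} holds for all generic solutions.

\begin{theorem}\label{generic}
Equation \eqref{equation} has at most $x^{1/2+o(1)}$ solutions $n\le x$ that are $k$-generic, uniformly for $k\ge2$ and $|a|\le x$.
\end{theorem}

\begin{cor}\label{generic cor}
Conjecture \ref{ppt conj} holds in each of the following cases:
\begin{enumerate}
\item[(a)] there is no $m$ with $h(m)=k$ and $km\mid a$;
\item[(b)] $|a|\le x^{2/3}$.
\end{enumerate}
Moreover, if the conjecture holds for $k=1$, then it holds in full.
\end{cor}

\begin{rk}
We do not prove Conjecture \ref{ppt conj} in full, since the case $k=1$ with $a>x^{2/3}$ remains open. Nor do we determine the optimal exponents in Theorems \ref{main thm} and \ref{reversal}. The powers of $2$ show that the exponent $1/2$ in Theorem \ref{main thm} cannot be replaced by a number greater than $1$ when $\alpha=2$. Any increase in it would improve, by a power of $x$, the bound of \cite{app} for the generic solutions of $\sigma(n)=2n+a$ with $a$ fixed.
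\end{rk}

All of these results follow from one estimate for a weighted sum over integers without large prime factors. For large $y$, define $\beta=\beta(y)\in(0,1/4)$ by
\begin{equation}\label{beta}
y^\beta=\frac{\log y}{(\log_2y)^2}.
\end{equation}

\begin{theorem}\label{weighted}
Fix a positive integer $B$. As $y\to\infty$, we have
\[
\sum_{\substack{m\text{ is $\alpha$-generic},\ g\mid m\\ P^+(m)\le y,\ |h(m)-\alpha|\le\epsilon}}\frac{1}{m^{1-\beta}}\le\Big(\frac{\epsilon}{g}\Big)^{1/2}y^{o(1)},
\]
uniformly for $\alpha\in B^{-1}\mathbb Z$, $\epsilon\ge1/y$ and positive integers $g\le y$.
\end{theorem}

The parameter $\beta$ is needed only for Theorem \ref{error}, and $g$ only for Theorem \ref{generic}. We prove Theorems \ref{weighted} and \ref{main thm} in Section \ref{sec main}. The applications occupy Sections \ref{sec within}--\ref{sec reversal}, which can be read independently of each other.

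\subsection*{An informal argument}
Suppose that $m$ is squarefree and $|h(m)-2|\le\epsilon$. Distinct squarefree integers of size about $\epsilon^{-1/2}$ have indices at least about $\epsilon$ apart. So, if $m$ has a divisor $e$ of this size, then $m/e$ essentially determines $e$, and we save a factor $\epsilon^{-1/2}$.

There need not be such a divisor. If we multiply the prime factors of $m$ from the largest down, then the product jumps over $\epsilon^{-1/2}$ at some prime $p$, and the argument can lose a factor $\sqrt p$. However, the primes used so far change $h$ by only about $1/p$. Hence the remaining factor of $m$ has index within about $1/p$ of $2$. This is the original problem at the coarser scale $1/p$, where the theorem would save exactly the missing factor $\sqrt p$.

Both ingredients have precedents. The separation of the indices of squarefree integers goes back to Erd\H os's work \cite{erd35} on primitive abundant numbers; see also \cite{avidon}. The device of singling out one prime, and then gaining a second time because the contribution of the smaller primes is confined to a short interval, is used by Koukoulopoulos \cite{kouk}, who builds on \cite{erd74,ek}. Here the second gain is supplied by the estimate being proved, so that we can iterate.

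\subsection*{Notation}
The letters $p,q,\ell$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the greatest and least prime factors of $n$, where $P^+(1)=1$ and $P^-(1)=\infty$. The number of prime factors of $n$ is $\omega(n)$, or $\Omega(n)$ if they are counted with multiplicity. A divisor $d$ of $n$ is unitary, written $d\,\|\,n$, if $(d,n/d)=1$. We let $n_y$ be the largest divisor of $n$ with $P^+(n_y)\le y$, and we put
\[
\xi_y(n)=\sum_{p\mid n,\ p>y}\frac1p,\qquad\Phi(x,y)=\#\{n\le x:P^-(n)>y\}.
\]
We use Wirsing's theorem \cite{wir} that $h(m)=\alpha$ has at most $x^{o(1)}$ solutions $m\le x$, uniformly in $\alpha$. The standard estimates for primes and sieves that we quote can be found in \cite{ten}.

\section{The concentration estimate}\label{sec main}

If $d\,\|\,n$, then $h(d)/h(n)\ge\prod_{p\mid n/d}(1-1/p)$. Consequently,
\begin{equation}\label{remove}
h(n)\bigg(1-\sum_{p\mid n/d}\frac1p\bigg)\le h(d)\le h(n).
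\end{equation}
We need two simple lemmas. The first is classical.

\begin{lemma}\label{spacing}
Let $E>0$ and let $I$ be an interval. There are at most $1+|I|E^2$ squarefree integers $e\le E$ with $h(e)\in I$.
\end{lemma}

\begin{proof}
Distinct fractions with denominators at most $E$ differ by at least $E^{-2}$. So it suffices to show that $h$ is injective on the squarefree integers. Suppose that $h(e)=h(e')$ with $e\ne e'$. After cancelling common factors, we may assume that $(e,e')=1$, and then $e,e'>1$. Let $p=P^+(ee')$, with $p\mid e$, say. The relation $\sigma(e)e'=\sigma(e')e$ gives $p\mid q+1$ for some prime $q\mid e$. As $q\le p$, this forces $q=2$ and $p=3$. But then $e'=1$, a contradiction.
\end{proof}

\begin{lemma}\label{euler}
As $y\to\infty$, and uniformly for $g\le y$, we have
\[
\sum_{\substack{P^+(m)\le y\\ g\mid m}}\frac1{m^{1-\beta}}\le\frac{y^{o(1)}}{g}
\qquad\text{and}\qquad
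\sum_{\substack{P^+(m)\le y,\ g\mid m\\ \omega(m)>2\log y}}\frac1{m^{1-\beta}}\le\frac{y^{-1+o(1)}}{g}.
\]
\end{lemma}

\begin{proof}
By \eqref{beta} and Mertens's estimate,
\[
\sum_{P^+(m)\le y}\frac{2^{\omega(m)}}{m^{1-\beta}}
\le\exp\bigg\{O\bigg(y^\beta\sum_{p\le y}\frac1p\bigg)\bigg\}=\exp\Big\{O\Big(\frac{\log y}{\log_2y}\Big)\Big\}.
\]
Restricting the sum to multiples of $g$ multiplies this bound by at most $2^{\omega(g)}g^{\beta-1}\le y^{o(1)}/g$. Both claims follow, since $2^{\omega(m)}>y$ in the second sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $\M(\epsilon)$ be the set of integers $m$ in the sum for which $\omega(m)\le2\log y$, and put $S(\epsilon)=\sum_{m\in\M(\epsilon)}m^{\beta-1}$. By Lemma \ref{euler}, it is enough to bound $S(\epsilon)$. Call $\theta\in[0,1/2]$ \textit{admissible} if
\begin{equation}\label{admissible}
S(\epsilon)\le\epsilon^\theta g^{-1/2}y^{o(1)}
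\end{equation}
with the uniformity stated in the theorem. Lemma \ref{euler} shows that $0$ is admissible, and that \eqref{admissible} always holds for $\epsilon\ge1$. We shall prove that if $\theta$ is admissible, then so is $1/4+\theta/2$. It follows that $1/2-2^{-j}$ is admissible for every fixed $j\ge1$. This gives the theorem, because $\epsilon\ge1/y$.

Write each $m$ under consideration as $m=wr$, where $r=r(m)$ is the product of the primes $p\nmid g$ with $p\,\|\,m$. Then $g\mid w$, and every prime factor of $w$ that does not divide $g$ occurs in $w$ at least twice. Summing over all possible $w$, we find that
\begin{equation}\label{w sum}
\sum_w\frac1{\sqrt w}\le\frac1{\sqrt g}\prod_{p\mid g}\Big(1-\frac1{\sqrt p}\Big)^{-1}\prod_{p\le y}\Big(1+\sum_{\nu\ge2}p^{-\nu/2}\Big)\le g^{-1/2}y^{o(1)}.
\end{equation}
Set $\Lambda=(\log y)^3$. Unitary divisors of $\alpha$-generic integers are $\alpha$-generic, and $h(m)\ll\log y$ when $P^+(m)\le y$. So \eqref{remove} yields, for large $y$, the implication
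\begin{equation}\label{coarse}
m\in\M(\delta),\quad f\mid r(m),\quad P^-(f)>P\quad\Longrightarrow\quad m/f\in\M(\delta+\Lambda/P).
\end{equation}

Now assume that $\theta$ is admissible. Let $1/y\le\epsilon\le1$ and put $z=\epsilon^{-1/2}$. Let $T(\delta)$ be the contribution to $S(\delta)$ of those $m$ for which $P^+(r)\le z$. We claim that
\begin{equation}\label{T bound}
T(\delta)\le\delta^{1/2}z^{1/2-\theta}g^{-1/2}y^{o(1)}\qquad(\delta\ge\epsilon).
\end{equation}
If $\delta\ge1/z$, then $\delta^\theta\le\delta^{1/2}z^{1/2-\theta}$ and the claim follows from \eqref{admissible}. So assume that $\epsilon\le\delta<1/z$.

First, consider the terms with $r\le\delta^{-1/2}$. Once $w$ is given, $h(r)$ lies in an interval of length at most $2\delta$, so Lemma \ref{spacing} leaves at most three values of $r$. Moreover, $h(m)-\alpha$ is a non-zero fraction whose denominator divides $Bm$. Hence $m\ge1/(B\delta)$, and
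\[
m^{\beta-1}\le w^{-1/2}m^{\beta-1/2}\le w^{-1/2}(B\delta)^{1/2}y^\beta.
\]
By \eqref{w sum}, these terms contribute at most $\delta^{1/2}g^{-1/2}y^{o(1)}$.

Next, consider the terms with $r>\delta^{-1/2}$. Multiply the prime factors of $r$ in decreasing order until the product first exceeds $\delta^{-1/2}$. This gives a factorization
\[
m=dpe,\qquad pe\mid r,\qquad p<P^-(e),\qquad e\le\delta^{-1/2}<pe.
\]
Divide the terms into $O(\log^2y)$ classes, according to the powers of two $P$ and $E$ for which $P<p\le2P$ and $E<e\le2E$. We have $P<z<1/\delta$, so \eqref{coarse} shows that $d\in\M(2\Lambda/P)$.

Fix $d$. We count the pairs $(p,e)$ of a given class in two ways, both times by Lemma \ref{spacing}. Each $p$ leaves at most three values of $e$, so there are $O(P)$ pairs. On the other hand, $pe$ is a squarefree integer not exceeding $4PE$, it determines the pair, and $h(pe)$ lies in an interval of length at most $2\delta$. As $4PE>\delta^{-1/2}$, there are $O(\delta P^2E^2)$ pairs. Taking the geometric mean, we obtain the bound $O(\delta^{1/2}P^{3/2}E)$.

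Since $pe\le z^2\le y$, we have $(pe)^{\beta-1}\le y^\beta/(PE)$. Therefore the class contributes
\[
\ll y^\beta(\delta P)^{1/2}S(2\Lambda/P)\le\delta^{1/2}P^{1/2-\theta}g^{-1/2}y^{o(1)},
\]
by \eqref{admissible}. As $P<z$, this proves \eqref{T bound}.

It remains to treat the $m\in\M(\epsilon)$ with $P^+(r)>z$. Write $m=dpf$, where $pf$ is the product of the prime factors of $r$ exceeding $z$, and $p$ is the least of them. Suppose that $P<p\le2P$, where $P$ is one of the $O(\log y)$ numbers $z,2z,4z,\dots$ below $y$. By \eqref{coarse}, the integer $d$ is counted by $T(\delta)$ with $\delta=\epsilon+\Lambda/P$. Given $d$ and $f$, the number of choices for $p$ is at most
\[
\min\{2P,1+8\epsilon P^2\}\ll P\min\{1,\epsilon P\},
\]
by Lemma \ref{spacing} and the inequality $\epsilon P^2\ge1$. The sum of $f^{\beta-1}$ is at most $y^{o(1)}$, by Lemma \ref{euler}. Furthermore,
\[
\min\{1,\epsilon P\}\le2\Lambda\epsilon/\delta\le2\Lambda(\epsilon/\delta)^{1/2}.
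\]
So the terms belonging to $P$ contribute at most $y^{o(1)}(\epsilon/\delta)^{1/2}T(\delta)$. Applying \eqref{T bound} to each of these contributions, and to $T(\epsilon)$ itself, we conclude that
\[
S(\epsilon)\le\epsilon^{1/2}z^{1/2-\theta}g^{-1/2}y^{o(1)}=\epsilon^{1/4+\theta/2}g^{-1/2}y^{o(1)},
\]
as required.
\end{proof}

To pass to all integers, we need to know that $\xi_y(n)$ is usually small. For $x\ge1$ and $y\ge2$ we have
\[
\sum_{n\le x}\exp\{y\xi_y(n)\}\le x\prod_{p>y}\Big(1+\frac{\exp(y/p)-1}{p}\Big)\le x\exp\bigg\{\sum_{p>y}\frac{2y}{p^2}\bigg\}\ll x.
\]
Hence
\begin{equation}\label{tail}
\#\{n\le x:\xi_y(n)>(\log y)/y\}\ll x/y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main thm}]
We may assume that $\epsilon$ is small. Put $y=1/\epsilon$. By \eqref{tail}, we need only consider $n$ with $\xi_y(n)\le(\log y)/y$. For such an $n$ counted by the theorem, $m=n_y$ is $\alpha$-generic, and \eqref{remove} gives $|h(m)-\alpha|\ll_\alpha(\log y)/y$. Each $m$ arises from at most $x/m$ integers $n\le x$. Now apply Theorem \ref{weighted} with $g=1$.
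\end{proof}

\section{Within-perfect numbers}\label{sec within}

\begin{proof}[Proof of Theorem \ref{within}]
If $X<n\le2X$ and $|\sigma(n)-\alpha n|<n^c$, then $|h(n)-\alpha|<X^{c-1}$. Theorem \ref{main thm}, summed over dyadic ranges, shows that the $\alpha$-generic integers contribute at most $x^{(1+c)/2+o(1)}$ to $W_{\alpha,c}(x)$. If $\alpha$ is not a value of $h$, then there are no other integers, and we are done.

Any other $n$ has the form $me$ with $(m,e)=1$ and $h(m)=\alpha$. It is counted precisely when $n\le x$ and
\begin{equation}\label{within cond}
\alpha(h(e)-1)<n^{c-1}.
\end{equation}
For fixed $m$ and $z=x^{1-c+o(1)}$, Buchstab's theorem gives
\begin{equation}\label{buchstab}
\Phi(x/m,z)\sim\frac{\varpi(u)x}{m\log z}\sim\frac{u\varpi(u)}{m}\cdot\frac{x}{\log x}.
\end{equation}

For the upper bound, we may assume that $n>x/\log^2x$. Since $h(e)-1\ge1/P^-(e)$, condition \eqref{within cond} implies that $P^-(e)>z$, where $z=x^{1-c}/\log^2x$. So we have at most $\sum_m\Phi(x/m,z)$ integers, the sum being over $m\le x$ with $h(m)=\alpha$. We use \eqref{buchstab} for $m\le M$, and the sieve bound $\Phi(x/m,z)\ll1+x/(m\log z)$ for $m>M$. By Wirsing's theorem, the sum has $x^{o(1)}$ terms and $\sum_{h(m)=\alpha}1/m$ converges. Letting $x\to\infty$ and then $M\to\infty$ gives the upper bound.

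For the lower bound, let $m\le M$ with $h(m)=\alpha$, and let $e\le x/m$ with $P^-(e)>x^{1-c}\log x$. Then $\Omega(e)<u$, so $h(e)-1\ll_c x^{c-1}/\log x$. When $x$ is large, \eqref{within cond} holds, $(m,e)=1$, and distinct pairs $(m,e)$ give distinct products. We apply \eqref{buchstab} again and let $M\to\infty$.
\end{proof}

\section{The conjecture of Pollack, Pomerance and Thompson}\label{sec ppt}

We use two ways of counting the solutions that have a given unitary divisor. The first, together with the treatment of common factors, is from \cite{app,ppt}. The second is due to Booker \cite{booker}; see also \cite[Section 2]{ppt}. Theorem \ref{weighted} allows us to interpolate between them without loss.

\begin{proof}[Proof of Theorem \ref{generic}]
Let $x$ be large. There are no $k$-generic solutions when $a=0$, so we assume that $a\ne0$. Then $a$ has $x^{o(1)}$ divisors. Put $X=x\log x$. Every solution $n\le x$ satisfies $kn\le X$. This is clear if $k\le\log x$. Otherwise $h(n)\le k/2$, so that $kn/2\le kn-\sigma(n)\le x$.

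Suppose that $n=de$ is a $k$-generic solution with $(d,e)=1$, and put $g=(d,\sigma(d))$. Since
\[
\sigma(d)\sigma(e)-kde=a,
\]
we have $g\mid a$. For fixed $d$, the possible pairs $(e,\sigma(e))$ differ by integer multiples of the vector $(\sigma(d)/G,kd/G)$, where $G=(\sigma(d),kd)\le kg$. Thus the values of $e$ are at least $d/(kg)$ apart. As $e\le X/(kd)$, their number is at most
\begin{equation}\label{first count}
1+\frac{Xg}{d^2}.
\end{equation}
Similarly, the corresponding values of $s(e)$ are at least $d|h(d)-k|/(kg)>0$ apart. If $P^-(e)>P$, then
\[
s(e)\le e\,h(e)\sum_{p\mid e}\frac1p\le\frac{e\log^2x}{P}.
\]
So the number of $e$ with $P^-(e)>P$ is at most
\begin{equation}\label{second count}
1+\frac{Xg\log^2x}{d^2|h(d)-k|P}.
\end{equation}
We also note that
\begin{equation}\label{gcd sum}
\sum_{g\mid a}\ \sum_{d>\sqrt x,\ g\mid d}\frac{Xg}{d^2}\ll\sum_{g\mid a}\frac X{\sqrt x}\le x^{1/2+o(1)}.
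\end{equation}

We may assume that $n>\sqrt x$. Write $n=wr$, where $w$ is squarefull, $r$ is squarefree and $(w,r)=1$. There are $O(\sqrt x)$ possibilities for $w$. Hence \eqref{first count}, with $d=w$, and \eqref{gcd sum} show that at most $x^{1/2+o(1)}$ solutions have $w>\sqrt x$.

For the other solutions, multiply $w$ by the prime factors of $r$ in increasing order until the product first exceeds $\sqrt x$. We obtain
\[
n=de,\qquad e\mid r,\qquad p=P^-(e),\qquad d\le\sqrt x<dp.
\]
Here $d$ is $k$-generic, and so $x^{-1/2}\le|h(d)-k|\le2X$. Divide the solutions into $x^{o(1)}$ classes, according to the value of $g=(d,\sigma(d))$ and the powers of two $M,P,\rho$ for which
\[
M<d\le2M,\qquad P<p\le2P,\qquad\rho<|h(d)-k|\le2\rho.
\]
Fix a class, and let $N\le\sqrt x$ be the number of values of $d$ that occur in it. Theorem \ref{weighted}, with $y=x$ and $B=1$, gives
\begin{equation}\label{N bound}
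N\le M(\rho/g)^{1/2}x^{o(1)}.
\end{equation}

The unitary divisor $dp$ exceeds $\sqrt x$ and takes at most $NP$ values. Applying \eqref{first count} to it and using \eqref{gcd sum}, we see that the class has at most $NP+x^{1/2+o(1)}$ members. Applying \eqref{second count} to $d$ instead, we see that it has at most $N+x^{1+o(1)}Ng/(M^2\rho P)$ members. Finally,
\[
\min\Big\{NP,\frac{xNg}{M^2\rho P}\Big\}\le\frac NM\Big(\frac{xg}{\rho}\Big)^{1/2}\le x^{1/2+o(1)},
\]
by \eqref{N bound}. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic cor}]
When $a=0$, we apply Wirsing's theorem. Assume that $a\ne0$. By Theorem \ref{generic}, it remains to count the sporadic solutions $n=me$ with $(m,e)=1$ and $h(m)=k$. (For $k=1$, every $n$ has this form, with $m=1$.) For them, \eqref{equation} becomes
\[
km\,s(e)=a.
\]
This proves (a). In general, there are $x^{o(1)}$ choices for $m\mid a$. The integer $e$ exceeds $1$ because $a\neq0$, and it is not prime because $n$ is sporadic. So it suffices to count the composite $e\le x$ with $s(e)=b$, for a given $1\le b\le|a|$. This is the case $k=1$ of the conjecture, which proves the last assertion.

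For (b), suppose that $b\le x^{2/3}$. If $\Omega(e)\ge5$, then $b\ge e/P^-(e)\ge e^{4/5}$. Hence $e\le x^{5/6}$, and Theorem \ref{ppt thm} leaves at most $x^{1/2+o(1)}$ possibilities.

If $2\le\Omega(e)\le4$, we argue as in \cite{ppt}. Write $e=fpq$ with $P^+(f)\le p\le q$, so that $f\le\sqrt x$. If $f=1$, then $p\le\sqrt x$, and $p$ determines $q$ in at most two ways. Now fix $f>1$. If $p\mid f$, then $p=P^+(f)$, and either $q=p$ or $b=q\,s(fp)+\sigma(fp)$. If $p\nmid f$ and $p=q$, then $b=s(f)p^2+\sigma(f)(p+1)$. These cases leave $O(1)$ pairs $(p,q)$. In the remaining case,
\[
\big(s(f)p+\sigma(f)\big)\big(s(f)q+\sigma(f)\big)=s(f)b+f\sigma(f),
\]
and the divisor bound leaves $x^{o(1)}$ pairs. Summing over $f$ completes the proof.
\end{proof}

\section{The error term in Davenport's theorem}\label{sec error}

\begin{proof}[Proof of Theorem \ref{error}]
Let $x$ be large and put $\LL=\sqrt{\log x\log_2x}$. If a set $\A$ of integers has a natural density $\Delta$, we write $\mathcal E(\A)=|\#(\A\cap[1,x])-\Delta x|$.

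Let $V(y)=\prod_{p\le y}(1-1/p)$. Legendre's formula and Lemma \ref{euler} give, for every $X>0$,
\[
|\Phi(X,y)-XV(y)|\le\sum_{P^+(d)\le y}\min\Big\{1,\frac Xd\Big\}\le X^{1-\beta}y^{o(1)}.
\]
Let $\M$ be any set of integers whose prime factors are at most $y$. Then $\{n:n_y\in\M\}$ has counting function $\sum_{m\in\M}\Phi(x/m,y)$. So this set has density $V(y)\sum_{m\in\M}1/m$, and its error is at most $x^{1-\beta}y^{o(1)}\sum_{m\in\M}m^{\beta-1}$. When $\log y\asymp\LL$, we have $\beta\log x\sim\LL^2/(2\log y)$, and therefore
\begin{equation}\label{legendre}
\mathcal E(\{n:n_y\in\M\})\le x\exp\Big\{-\frac{\LL^2}{2\log y}+o(\LL)\Big\}\sum_{m\in\M}\frac1{m^{1-\beta}}.
\end{equation}

Put $y_j=2^j\exp(\LL/2)$, and let $J$ be the least integer with $y_J\ge\exp(2\LL)$. Set
\[
\A=\{n:h(n)\ge\alpha\},\qquad\A_j=\{n:h(n_{y_j})\ge\alpha\}.
\]
Then $\A$ is the disjoint union of $\A_0$, the sets $\A_j\setminus\A_{j-1}$ with $1\le j\le J$, and $\A\setminus\A_J$. As $J\ll\LL$, it is enough to show that each of these sets has error at most $x\exp\{-\LL+o(\LL)\}$. For $\A_0$, this follows from \eqref{legendre} and Lemma \ref{euler}.

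For $\A_j\setminus\A_{j-1}$, we apply \eqref{legendre} with $y=y_j$ and
\[
\M=\{m:P^+(m)\le y,\ h(m_{y/2})<\alpha\le h(m)\}.
\]
If $m\in\M$ and $\omega(m)\le2\log y$, then $d=m_{y/2}$ satisfies $0<\alpha-h(d)\le4\alpha(\log y)/y$, by \eqref{remove}. In particular, $d$ is $\alpha$-generic. We sum over $d$ by Theorem \ref{weighted}. We use Lemma \ref{euler} to sum over $m/d$ and to treat the terms with $\omega(m)>2\log y$. This gives $\sum_{m\in\M}m^{\beta-1}\le y^{-1/2+o(1)}$. The required bound follows, since
\[
\frac{\LL^2}{2\log y}+\frac{\log y}2\ge\LL.
\]

Finally, let $y=y_J$ and $n\in\A\setminus\A_J$. By \eqref{remove}, either $\xi_y(n)>(\log y)/y$ or $0<\alpha-h(n_y)\le\alpha(\log y)/y$. So \eqref{tail} and Theorem \ref{weighted} show that $\A\setminus\A_J$ has at most $Xy^{-1/2+o(1)}$ elements up to $X$, uniformly for $X\ge1$. This bounds both its counting function at $x$ and its density. Since $y^{-1/2}\le\exp(-\LL)$, the proof is complete.
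\end{proof}

\section{Aliquot reversals and sociable numbers}\label{sec reversal}

Throughout this section, $x$ is large, $y=\log_2x$ and $z=y/(4\log y)$. Let $Q$ be the least common multiple of the integers up to $z$. As in \cite{kpp,pp}, the plan is to show that $h(n)$ and $h(s(n))$ are usually both close to $h((n,Q))$. We need the exceptional set to be small enough to match Theorem \ref{weighted}.

\begin{lemma}\label{typical}
Fix $\eta>0$. All but $O_\eta(xy^{-1/2})$ integers $1<n\le x$ satisfy
\[
Q\mid\sigma(n),\qquad\xi_z(n)\ll y^\eta/z,\qquad\xi_z(s(n))\ll y^\eta/z.
\]
\end{lemma}

\begin{proof}
Let $v\le z$ be a positive integer. By the Siegel--Walfisz theorem, the primes $\ell\equiv-1\pmod v$ in $(\log x,x]$ have reciprocal sum at least $y/(2v)\ge2\log y$. The upper bound sieve shows that only $O(x/y^2)$ integers $n\le x$ have no such prime factor. Also, only $O(x/\log x)$ integers $n\le x$ are divisible by the square of a prime exceeding $\log x$. For all other $n$, we have $v\mid\sigma(n)$. Summing over $v$ gives the first assertion. The second follows from \eqref{tail}.

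For the third, put $X=x^{1/\log y}$. We discard the $n$ for which $P^+(n)\le X$ or $P^+(n)^2\mid n$. Their number is
\[
\ll x\exp\Big\{-\frac{\log x}{2\log X}\Big\}+\frac xX\ll xy^{-1/2}.
\]
Let $\mathcal N$ be the set of the remaining $n\le x$. Each of them has the form $n=mp$ with $p>X$ and $p\nmid m$, so that $s(n)=p\,s(m)+\sigma(m)$.

Let $d\le\sqrt X$ be squarefree, suppose that $d\mid s(n)$, and put $d_1=(d,s(m))$. Then $d_1\mid\sigma(m)$, whence $d_1\mid m$. Moreover, $m$ determines $p$ modulo $d/d_1$. The Brun--Titchmarsh inequality now gives
\[
\#\{n\in\mathcal N:d\mid s(n)\}\ll\sum_{d_1\mid d}\ \sum_{\substack{m\le x/X\\ d_1\mid m}}\frac{x}{m\,\varphi(d/d_1)\log X}\ll\frac{3^{\omega(d)}x\log y}{d}.
\]
Fix an integer $j\ge1/\eta$. We expand the $j$-th power below and group together the primes that coincide. A group of size $i$ contributes a factor $\ll\sum_{\ell>z}\ell^{-i-1}\ll z^{-i}$. Hence
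\[
\sum_{n\in\mathcal N}\bigg(\sum_{\substack{\ell\mid s(n)\\ z<\ell\le\log x}}\frac1\ell\bigg)^{j}\ll_j\frac{x\log y}{z^j}.
\]
So the inner sum exceeds $y^\eta/z$ for only $O_\eta(x(\log y)/y)$ integers $n\in\mathcal N$. Lastly, $s(n)\le x^2$ has $O((\log x)/y)$ prime factors greater than $\log x$, and they contribute $O(1/y)$ to $\xi_z(s(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reversal}]
Fix a small $\eta>0$. Let $n\le x$ be a reversal with the properties in Lemma \ref{typical}, and put $d=(n,Q)$. By Lemma \ref{euler}, we may assume that $\omega(d)\le2\log y$, at the cost of $xy^{-1+o(1)}$ exceptions.

Since $Q\mid\sigma(n)$, we also have $d=(s(n),Q)$. Let $N$ be either $n$ or $s(n)$. Suppose that a prime $p\le z$ divides $N$ to a higher power than it divides $d$. Then $p^b\,\|\,d$, where $b\ge1$ is the exponent of $p$ in $Q$, and so $p^{b+1}>z$. For every $\nu\ge b$ we have $h(p^b)/h(p^\nu)\ge1-p^{-b-1}$. It follows that
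\[
h(N)\Big(1-\frac{\omega(d)}z-\xi_z(N)\Big)\le h(d)\le h(N).
\]
One choice of $N$ is deficient and the other is not. Therefore
\[
0<2-h(d)\ll y^{-1+2\eta}.
\]
In particular, $d$ is $2$-generic. Each $d$ arises from at most $x/d$ integers $n$, so Theorem \ref{weighted} yields $\R(x)\le xy^{-1/2+\eta+o(1)}$. Since $\eta$ is arbitrary, the first claim follows.

Now let $n=n_0\le x$ be sociable of order $k\ge2$, and let $n_{i+1}=s(n_i)$. The largest member of the cycle is deficient and the smallest is abundant. So one of $n_0,\dots,n_{k-1}$ is a reversal. Put $t=y^{\eta/k}$, and let $i<k$ be the first index for which $n_i$ is a reversal or $h(n_i)>t$. Then $n_i\le xt^k=xy^\eta$, and the pair $(i,n_i)$ determines $n$. Hence the number of such $n$ is at most
\[
k\,\R(xy^\eta)+k\,\#\{N\le xy^\eta:h(N)>t\}.
\]
The first term is at most $xy^{-1/2+\eta+o(1)}$. The second is $O_{k,\eta}(xy^{\eta-1})$, by the standard bound $\sum_{N\le X}h(N)^j\ll_jX$ with $j\ge k/\eta$. This proves the second claim.
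\end{proof}

\end{document}
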